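\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{booktabs}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\tO}{\widetilde O}
\begin{document}

\title[Phase-merged encoding for CCQKAN]{Phase-merged encoding for Chebyshev quantum Kolmogorov--Arnold networks: one qubit and one circuit per forward pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Merged amplitude encoding evaluates a Chebyshev quantum Kolmogorov--Arnold network of width $n$ and degree $d$ with $n+1$ circuit executions on about $\log_2(nd)$ qubits, and its shot noise grows with $n$. We introduce phase-merged encoding, which evaluates the same network, including its $\tanh$ activations, with one circuit on one qubit. For bounded edge functions and bounded output, the circuit has $n^2d^2\,\mathrm{polylog}(nd/\epsilon)$ gates and bias at most $\epsilon$. Its variance per shot is bounded independently of $n$ and $d$, whereas that of merged amplitude encoding can exceed $n^3d^3/16$. The sign is measured directly, and no weight is multiplied classically by a function of the data. The main new ingredient is a range compressor, which lets a single qubit apply a saturating function to a sum of $n$ terms using only polylogarithmically many copies of that sum. We prove that the resulting trade-off between circuit length and shots is optimal in the worst case, up to logarithmic factors, among all adaptive protocols that access the data through rotation gates, on any number of qubits. We also give loss and gradient estimators with width-independent shot-noise bounds. The results are analytical, and the gate savings are asymptotic.}

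\maketitle

\section{Introduction}
\label{sec:intro}

The cost of a quantum neural network has several components: the number of qubits, the number of different circuits needed for one prediction, their length, and the number of shots. A saving in one component usually reappears as an expense in another. It is therefore useful to know which trade-offs are forced by the network and which are caused by the encoding.

Kolmogorov--Arnold networks (KAN)~\cite{Liu} are a convenient setting for this question, because they contain only univariate functions and sums. Ivashkov et al.~\cite{Ivashkov} realize Chebyshev KAN layers by block encodings. Their construction composes into one circuit, but it needs index and ancilla registers, and each layer divides its output by $n(d+1)$. Nguyen et al.~\cite{Nguyen} extend block-encoded KANs to noncommuting inputs, and Jiang et al.~\cite{Jiang} use single-qubit circuits as individual edge functions.

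The closest work is that of Wakaura~\cite{Wakaura} on the classical-to-classical quantum KAN (CCQKAN). Its merged amplitude encoding lowers the number of executions for an $[n,n,1]$ network from $n^2+n$ to $n+1$, on $\lceil\log_2(n(d+1))\rceil$ qubits plus a sign ancilla. That work reports a finite-shot training deficit that increases with $n$, and no saving in total shots. It computes the products of weights and basis values classically, and it leaves an analytic treatment of gradient variance open.

Single-qubit data re-uploading~\cite{Reupload} suggests another route. Such circuits are universal even with fixed data gates~\cite{Minimal}, and quantum signal processing (QSP) circuits can be nested~\cite{Modular}. The difficulty is the length. A sum of $n$ terms must be scaled down by $n$ to fit into a rotation angle, so resolving the transition of $\tanh$ by direct QSP takes order $n$ copies of the sum. The same quadratic cost appears in the one-qubit majority circuit of Maslov et al.~\cite{Maslov}. For a network with about $n^2$ edges, direct nesting thus uses order $n^3$ gates.

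In this paper we remove that extra factor and obtain three results.
\begin{enumerate}
\item One qubit and one execution suffice for the whole forward pass, with a gate count nearly linear in the number of edges and a shot count independent of the width (Theorem~\ref{thm:main}).
\item Extra qubits, extra executions and adaptivity cannot improve the worst-case trade-off between length and shots by more than logarithmic factors (Theorem~\ref{thm:lower}).
\item The width dependence of the shot noise in merged amplitude encoding, which we compute in closed form, is absent from our bounds for the output, the loss and the gradient (Propositions~\ref{prop:merged} and~\ref{prop:train}).
\end{enumerate}

\section{Background}
\label{sec:background}

\subsection{Chebyshev-edge QKAN}

We consider an $[n,n',1]$ network, of which Ref.~\cite{Wakaura} treats the case $n'=n$. On input $\bm x\in[-1,1]^n$ it computes
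\begin{equation}
S_j=\sum_{i=1}^n\varphi_{ij}(x_i),\qquad h_j=\tanh S_j,\qquad
y=\beta+\sum_{j=1}^{n'}\chi_j(h_j).
\label{eq:net}
\end{equation}
The edge functions $\varphi_{ij}=\sum_{k=0}^d c_{ij,k}T_k$ and $\chi_j=\sum_{k=0}^d b_{j,k}T_k$ are real Chebyshev expansions with $d\ge1$. The output scale is absorbed into the $\chi_j$. We assume
\begin{equation}
\|\varphi_{ij}\|_\infty\le A,\qquad \|\chi_j\|_\infty\le B,\qquad A\ge1,
\label{eq:class}
\end{equation}
where the norm is the maximum over $[-1,1]$.

We write $Y$ for the output range that the circuit must cover. The choice $Y=|\beta|+n'B$ is always valid. A network that approximately fits targets in a fixed interval has $Y=O(1)$ on those inputs. No restriction is placed on the pre-activations $S_j$, which may be as large as $nA$.

\subsection{Single-qubit signal processing}

Let $R(\phi)=e^{-i\phi Z/2}$ and $\theta_i=\arccos x_i$. A one-qubit circuit of \emph{length} $G$ is a product
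\begin{equation}
U(\bm x)=V_G\,R(\theta_{i_G})\,V_{G-1}\cdots V_1\,R(\theta_{i_1})\,V_0,
\label{eq:circuit}
\end{equation}
where the indices $i_t$ and the gates $V_t\in SU(2)$ do not depend on $\bm x$. It has $2G+1$ gates.

We use the following form of the QSP theorem~\cite{Haah,GQSP}. \emph{If $P(\phi)=\sum_{|\nu|\le K}P_\nu e^{i\nu\phi}$ satisfies $|P|\le1$ on $\mathbb R$, then there are $V_0,\dots,V_{2K}\in SU(2)$ such that the upper-left entry of $V_{2K}R(\phi)\cdots R(\phi)V_0$ is $P(\phi)$.} This is Theorem~3 and Corollary~5 of Ref.~\cite{GQSP}, applied to $e^{iK\phi}P$. To convert conventions, use $\mathrm{diag}(e^{i\phi},1)=e^{i\phi/2}XR(\phi)X$ and fix the constant determinant by rephasing the second column.

Errors of unitaries are measured in operator norm. They add at most linearly under products, and $\|R(\phi)-R(\phi')\|\le|\phi-\phi'|/2$.

\section{Phase-merged encoding}
\label{sec:method}

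\subsection{Derivation}

We represent a number $\phi$ by the gate $R(\phi)$. The sum at a node is then a concatenation,
\begin{equation}
R(\phi+\phi')=R(\phi)R(\phi'),
\label{eq:add}
\end{equation}
which needs no index register and introduces no normalization. An edge must turn $R(\phi)$ into $R(f(\phi))$. The next three lemmas do this. They follow standard methods of Hamiltonian simulation~\cite{LowChuang} and smooth periodic extension~\cite{LiuPira,Senge}, and we prove them to fix the dependence on all parameters.

\begin{lemma}
\label{lem:rot}
Let $P$ be a trigonometric polynomial of degree at most $K$ with $|P|\le1+\eta$ on $\mathbb R$. There is a circuit $U(\phi)$ with $2K$ calls to $R(\phi)$ such that $\|U(\phi)-R(f)\|\le2\sqrt\eta$ whenever $f$ is real and $|P(\phi)-e^{-if/2}|\le\eta$.
\end{lemma}

\begin{proof}
Apply the QSP theorem to $P_1=P/(1+\eta)$, for which $|P_1(\phi)-e^{-if/2}|\le2\eta$. The norm of a difference of two $SU(2)$ matrices is the length of its first column. Hence $\|U-R(f)\|^2=2-2\,\mathrm{Re}(P_1e^{if/2})\le4\eta$.
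\end{proof}

By the maximum principle, a trigonometric polynomial $f$ of degree at most $k$ with $|f|\le H$ on $\mathbb R$ satisfies
\begin{equation}
|f(z)|\le He^{k|\mathrm{Im}\,z|},\qquad z\in\mathbb C.
\label{eq:growth}
\end{equation}

\begin{lemma}[Periodic edges]
\label{lem:periodic}
Let $f$ be a real trigonometric polynomial of degree at most $k$, $k\ge1$, with $|f|\le H$, and let $0<\delta\le1$. One circuit with $2K$ calls to $R(\phi)$, where
\[
K=\left\lceil k\left(eH/2+\ln(8k/\delta^2)\right)\right\rceil,
\]
approximates $R(f(\phi))$ within $\delta$ for all real $\phi$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:growth}, $|e^{-if/2}|\le e^{eH/2}$ for $|\mathrm{Im}\,z|\le1/k$. Shifting the contour bounds the $\nu$th Fourier coefficient of $e^{-if/2}$ by $e^{eH/2-|\nu|/k}$. Truncation at degree $K$ has error at most $2k\,e^{eH/2-K/k}\le\delta^2/4$. Now apply Lemma~\ref{lem:rot}.
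\end{proof}

\begin{lemma}[Analytic edges]
\label{lem:local}
Fix constants $0<a<b<\pi$. For $0<\rho\le1$, let $\Omega$ be the set of complex numbers within distance $\rho$ of $[-b,b]$.

(a) Let $g$ be analytic on $\Omega$ with $|g|\le\Gamma$, $\Gamma\ge1$, and let $0<\eta\le1/2$. There are a function $w$ with values in $[0,1]$, equal to $1$ on $[-a,a]$ and to $0$ outside $[-b,b]$, and a trigonometric polynomial $P$ of degree $O(\rho^{-1}\ln(\Gamma/(\rho\eta)))$, such that $|P-wg|\le\eta$ on $[-\pi,\pi]$. If $g$ is real on $[-b,b]$, then $P$ is real.

(b) Let $f$ be analytic on $\Omega$ with $|f|\le H$, and real on $[-b,b]$. For $0<\delta\le1$, one circuit with $O(\rho^{-1}[H+\ln(2/(\rho\delta))])$ calls to $R(\phi)$ approximates $R(f(\phi))$ within $\delta$ for all $|\phi|\le a$.
\end{lemma}

\begin{proof}
(a) Put $\kappa=3/(b-a)+1/\rho$ and $r=\lceil\ln(4e\Gamma\kappa/\eta)\rceil\ge2$. Following a classical construction~\cite{Hormander}, let $w$ be the indicator of $[-(a+b)/2,(a+b)/2]$ convolved with $r+1$ centered uniform densities of width $(b-a)/(r+1)$. Then $w$ is $C^r$ and takes the stated values. The derivative of each density is a measure of total variation $2(r+1)/(b-a)$, so $|w^{(q)}|\le(3r/(b-a))^q$ for $q\le r$.

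Cauchy's estimate gives $|g^{(q)}|\le\Gamma(r/\rho)^q$ on $[-b,b]$ for $q\le r$. By Leibniz's rule, $|(wg)^{(r)}|\le\Gamma(r\kappa)^r$. The $\nu$th Fourier coefficient of $wg$ is therefore at most $\Gamma(r\kappa/|\nu|)^r$. Truncation at degree $K=\lceil er\kappa\rceil$ has error at most
\[
\frac{2\Gamma(r\kappa)^rK^{1-r}}{r-1}\le4e\Gamma\kappa e^{-r}\le\eta.
\]

(b) Use part (a) with $g=e^{-if/2}$, $\Gamma=e^{H/2}$ and $\eta=\delta^2/4$. Since $|wg|\le1$ on $[-\pi,\pi]$, we have $|P|\le1+\eta$ on $\mathbb R$, and Lemma~\ref{lem:rot} applies.
\end{proof}

\subsection{Range compression}
\label{sec:compress}

Suppose that $|S|\le L$. Applying Lemma~\ref{lem:local} directly to $\tanh(L\phi)$, with $\phi=S/L$, costs order $L$ calls. This is wasteful, because $\tanh$ needs the precise value of $S$ only near the origin, and elsewhere needs only its sign. We therefore first replace $S$ by a bounded quantity that keeps exactly this information.

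\begin{lemma}[Range compressor]
\label{lem:compress}
Let $L\ge2$, $\Lambda=\ln(10L)$ and $0<\eta\le0.01$. There are $M=O(\ln^3L)$ frequencies $\omega_r\in(0,1]$, with $M\ge\Lambda$, and a real trigonometric polynomial $P$ of degree $O(\ln(\Lambda/\eta))$, with $|P|\le1$, such that
\begin{equation}
u(s)=P(s)+\frac\Lambda M\sum_{r=1}^M\sin(\omega_rs)
\label{eq:u}
\end{equation}
satisfies
\begin{enumerate}
\item[(i)] $|u(s)-s|\le\eta$ for $|s|\le1$;
\item[(ii)] $\sgn(s)\,u(s)\ge1/2$ for $1\le|s|\le L$;
\item[(iii)] $|u(s)|\le2.8$ for $|s|\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a crude approximation to $\Si(s)=\int_0^s t^{-1}\sin t\,dt$. Draw the $\omega_r$ independently with density $1/(\Lambda\omega)$ on $[1/(10L),1]$, and let $v(s)=(\Lambda/M)\sum_r\sin(\omega_rs)$. Then
\[
\mathbb E\,v(s)=\Si(s)-\Si\bigl(s/(10L)\bigr),
\]
which is within $0.1$ of $\Si(s)$ on $[-L,L]$. By Hoeffding's inequality, $|v(s)-\mathbb Ev(s)|>0.1$ has probability at most $2e^{-M/(200\Lambda^2)}$ for each $s$.

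Cover $[-L,L]$ by a grid of at most $40\Lambda L+2$ points with spacing at most $1/(20\Lambda)$, and take
\[
M=\lceil200\Lambda^2\ln(160\Lambda L+8)\rceil.
\]
With probability at least $1/2$, the deviation is at most $0.1$ at every grid point. The function $v-\mathbb Ev$ is $2\Lambda$-Lipschitz, so leaving the grid adds at most $0.05$. We may therefore fix frequencies for which
\begin{equation}
|v(s)-\Si(s)|\le0.25,\qquad |s|\le L.
\label{eq:crude}
\end{equation}

The odd function $\Si$ increases on $[0,\pi]$. On the positive axis its successive maxima decrease and its successive minima increase. Its values at $1$, $2$, $\pi$ and $2\pi$ are $0.946\ldots$, $1.605\ldots$, $1.851\ldots$ and $1.418\ldots$. Hence $|\Si|\le1.86$, $\Si\ge0.94$ on $[1,2]$, and $\Si\ge1.41$ on $[2,\infty)$. Since $s-\Si(s)$ is increasing, $|s-\Si(s)|\le0.40$ on $[-2,2]$.

Next we correct $v$ near the origin. Apply Lemma~\ref{lem:local}(a) to $g(s)=s-v(s)$, with $a=1$, $b=2$, $\rho=1$ and $\Gamma=3+2\Lambda$. This gives $w$ and $P$. By Eq.~\eqref{eq:crude}, $|g|\le0.65$ on $[-2,2]$. By periodicity, $|P|\le0.66$ on all of $\mathbb R$.

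For $|s|\le2$, the function $u=P+v$ is within $\eta$ of the convex combination $ws+(1-w)v$. This proves (i). It also gives $\sgn(s)u\ge0.94-0.25-0.01>1/2$ for $1\le|s|\le2$. For $2\le|s|\le L$ we have $\sgn(s)u\ge1.41-0.25-0.66=1/2$, which completes (ii). Finally, $|u|\le1.86+0.25+0.66<2.8$.
\end{proof}

The periodic copies of the correction distort $u$ far from the origin, but they are too small to change its sign. The activation then erases the distortion. Randomness is used only to choose the frequencies once, so the resulting circuit is fixed.

\begin{proposition}[Saturating edges]
\label{prop:sat}
Let $\chi$ be a real polynomial of degree at most $d$ with $\|\chi\|_\infty\le H$. Let $L\ge2$, $0<\delta\le1$ and $\lambda=\ln(4d(1+H)L/\delta)$. There is a one-qubit circuit that approximates $R(\chi(\tanh S))$ within $\delta$ for every $|S|\le L$. It depends on $S$ only through $O(d(1+H)\lambda^6)$ gates $R(\omega S)$, each with a fixed $\omega\in(0,1]$.
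\end{proposition}

\begin{proof}
By Markov's inequality for polynomials, $\Delta=d^2(1+H)$ is a Lipschitz constant for $\chi$ on $[-1,1]$. Set
\[
W=\ln(4\Delta/\delta),\quad \eta=\frac{\delta}{100\Delta W},\quad s=\frac SW,\quad f(\phi)=\chi(\tanh W\phi).
\]
Then $1<W\le2\lambda$ and $|s|\le L$, and the target is $R(f(s))$. Take $u$ from Lemma~\ref{lem:compress}.

\emph{Replacing $s$ by $u(s)$.} If $|s|\le1$, property (i) gives $|f(u(s))-f(s)|\le\Delta W\eta\le\delta/2$. If $|s|\ge1$, property (ii) shows that $\tanh(Ws)$ and $\tanh(Wu(s))$ have the same sign and have modulus at least $\tanh(W/2)\ge1-2e^{-W}$. Then $|f(u(s))-f(s)|\le2\Delta e^{-W}=\delta/2$. In both cases $R(f(u(s)))$ is within $\delta/4$ of the target.

\emph{Applying $f$.} Write $\tanh z=\sin(\gd z)$, where $\gd z=\int_0^z\sech t\,dt$. In the strip $|\mathrm{Im}\,z|\le1/d$ we have $|\cosh z|\ge\cos1>1/2$, and hence $|\mathrm{Im}\gd z|\le2/d$. The function $\chi(\sin\gamma)$ is a trigonometric polynomial in $\gamma$ of degree at most $d$. By Eq.~\eqref{eq:growth}, $f$ is analytic with $|f|\le e^2H$ for $|\mathrm{Im}\,\phi|\le1/(Wd)$.

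Apply Lemma~\ref{lem:local}(b) with $a=2.8$, $b=3$ and $\rho=1/(Wd)$, which property (iii) permits. This gives $R(f(u(s)))$ within $\delta/4$, using
\[
K_1=O\bigl(Wd\,[H+\ln(2Wd/\delta)]\bigr)=O\bigl(d(1+H)\lambda^2\bigr)
\]
calls to $R(u(s))$.

\emph{Generating $u(s)$.} By Eqs.~\eqref{eq:add} and~\eqref{eq:u},
\[
R(u(s))=R(P(s))\prod_{r=1}^M R\bigl((\Lambda/M)\sin\omega_rs\bigr).
\]
Implement each factor by Lemma~\ref{lem:periodic} with error $\delta/(2K_1(M+1))=e^{-O(\lambda)}$. A sine factor needs $O(\lambda)$ calls to $R(\omega_rS/W)$. The factor containing $P$ needs $O(\lambda^2)$ calls to $R(S/W)$. Since $M=O(\lambda^3)$, each copy of $R(u(s))$ takes $O(\lambda^4)$ calls. The total error is at most $\delta/4+\delta/4+\delta/2=\delta$.
\end{proof}

\subsection{Sign recovery and qubit reuse}

We now assemble the network on one qubit. A final QSP step makes the measured expectation linear in $y$, so no separate sign measurement is needed.

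\begin{theorem}
\label{thm:main}
Consider a network satisfying Eq.~\eqref{eq:class}. Let $0<\epsilon\le Y$ and $\ell=\ln\bigl(8nn'dA(Y+B)/\epsilon\bigr)$. There is a one-qubit circuit of the form~\eqref{eq:circuit}, of length
\begin{equation}
G=O\bigl(nn'd^2A\,(1+B/Y)\,\ell^8\bigr),
\label{eq:length}
\end{equation}
such that
\begin{equation}
\bigl|\,2Y\langle0|U(\bm x)^\dagger ZU(\bm x)|0\rangle-y(\bm x)\bigr|\le\epsilon
\label{eq:readout}
\end{equation}
for every $\bm x\in[-1,1]^n$ with $|y(\bm x)|\le Y$. Each shot thus gives an estimate $z=\pm2Y$ of $y(\bm x)$, with bias at most $\epsilon$ and variance at most $4Y^2$.
\end{theorem}

\begin{proof}
Put $\delta_0=\epsilon/(12Y)$. We work backward from the measurement and allow error $\delta_0$ at each of three stages.

\emph{Readout.} Apply Lemma~\ref{lem:local}(b) to $f(\phi)=\arccos(\phi/2)$ with $a=1$, $b=3/2$ and $\rho=1/4$. On $\Omega$ we have $|\phi/2|\le7/8$, so $f$ is analytic and bounded by an absolute constant. We obtain $R(\arccos(y/2Y))$ from $K_0=O(\ell)$ calls to $R(y/Y)$.

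\emph{Second layer.} Factor each call as
\[
R(y/Y)=R(\beta/Y)\prod_{j=1}^{n'}R\bigl(\chi_j(\tanh S_j)/Y\bigr).
\]
Apply Proposition~\ref{prop:sat} to each factor in the product, with $H=B/Y$, $L=2nA$ and error $\delta_0/(K_0n')$. Here $\lambda=O(\ell)$. The circuit now contains $K=O(n'd(1+B/Y)\ell^7)$ gates $R(\omega S_j)$ with $0<\omega\le1$.

\emph{First layer.} Factor each of these as
\[
R(\omega S_j)=\prod_{i=1}^nR\bigl(\omega\varphi_{ij}(\cos\theta_i)\bigr).
\]
Each angle is a trigonometric polynomial in $\theta_i$ of degree at most $d$, bounded by $A$. Lemma~\ref{lem:periodic}, with error $\delta_0/(nK)$, implements it with $O(d(A+\ell))=O(dA\ell)$ data gates. Multiplying by $nK$ gives Eq.~\eqref{eq:length}.

Finally, put a Hadamard gate at each end, and absorb these into $V_0$ and $V_G$ up to a global phase. The ideal circuit then has $\langle Z\rangle=y/(2Y)$. The operator error is at most $3\delta_0$, so $2Y\langle Z\rangle$ changes by at most $2Y\cdot6\delta_0=\epsilon$.
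\end{proof}

\subsection{Resource trade-off}
\label{sec:resource}

We say that a protocol has \emph{precision} $\epsilon$ if its error is at most $\epsilon$ with probability at least $2/3$. As in Ref.~\cite{Wakaura}, an \emph{execution} is one circuit, which may be repeated for many shots. The notation $\tO$ hides polylogarithmic factors. For $\epsilon\le\min(Y,B)/2$, Theorem~\ref{thm:main} gives three strategies.

\emph{Whole network.} Use one circuit with bias $\epsilon/2$. By Chebyshev's inequality, $\lceil48Y^2/\epsilon^2\rceil$ shots give precision $\epsilon$.

\emph{Per node.} Evaluate each $\chi_j(h_j)$ as an $[n,1,1]$ network, with range $B$ and bias $\epsilon/(2n')$, and add the results. This uses $n'$ circuits of length $\tO(nd^2A)$, with $\lceil48n'B^2/\epsilon^2\rceil$ shots each. No bound on $y$ is needed.

\emph{Adaptive.} Start from $y_0=\beta$ and $Y_0=n'B$. Given $|y-y_q|\le Y_q$, apply the theorem to $y-y_q$ with range $Y_q$ and bias $Y_q/4$. Let $J=\lceil\log_2(n'B/\epsilon)\rceil$. By Hoeffding's inequality, $O(\ln(3J))$ shots give $y_{q+1}$ within $Y_{q+1}=Y_q/2$ of $y$, except with probability $1/(3J)$. After $J$ executions the precision is $\epsilon$, and the total number of gates applied is $\tO(nn'd^2AB/\epsilon)$. Again no prior bound on $y$ is needed.

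\begin{table}[!htb]
\caption{Resources for precision $\epsilon$ with $n'=n$ and $A=B=Y=1$. The qubit, execution and gate counts in the first two rows are from Ref.~\cite{Wakaura}. The shot count in the second row is the worst-case large-shot value from Proposition~\ref{prop:merged}.}
\label{tab:resources}
\small
\begin{tabular}{lcccc}
\toprule
Encoding & Qubits & Executions & Gates per circuit & Total shots\\
\midrule
Sequential & $2\lceil\log_2(d+1)\rceil+1$ & $n^2+n$ & $O(d)$ & not analyzed\\
Merged amplitude & $\lceil\log_2(n(d+1))\rceil+1$ & $n+1$ & $O(nd)$ & $\Omega(n^4d^3/\epsilon^2)$\\
Phase, per node & $1$ & $n$ & $\tO(nd^2)$ & $O(n^2/\epsilon^2)$\\
Phase, whole & $1$ & $1$ & $\tO(n^2d^2)$ & $O(1/\epsilon^2)$\\
Phase, adaptive & $1$ & $O(\log(n/\epsilon))$ & $\tO(n^2d^2/\epsilon)$ & $\tO(1)$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:resources} compares these strategies with the amplitude encodings. At fixed degree, and up to logarithms, the whole-network circuit has as many gates as the $n+1$ merged circuits together. The per-node strategy keeps the length of a single merged circuit in the same sense, and lowers the total shots by a factor of order $n^2$.

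\subsection{Parameter transfer}

The trainable parameters are unchanged, so a trained CCQKAN can be compiled without retraining. The gates $V_t$ come from $\tO(nn')$ univariate QSP decompositions, each computable in time polynomial in its degree and in the number of precision bits~\cite{Haah}. Compilation uses only the weights and serves every input. The only classical preprocessing per input is the computation of the $n$ angles $\theta_i$.

\section{Analytical setup}
\label{sec:setup}

For the lower bound we allow a much larger class of protocols than Eq.~\eqref{eq:circuit}. A \emph{rotation protocol} knows all weights and may use any number of qubits and arbitrary data-independent operations. It accesses the input only through
\begin{equation}
O_{\bm x}=\sum_{i=1}^n|i\rangle\langle i|\otimes R(\theta_i),
\end{equation}
its inverse, and their controlled versions. A single data gate $R(\theta_i)$ is a special case. The protocol takes $N$ shots in total, each with at most $G$ calls. Only classical information passes between shots, and each circuit may depend on all earlier outcomes.

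Merged amplitude encoding reads $\bm x$ classically, so we analyze its estimator separately. For node $j$, let $\bm m_j$ be the vector of products $c_{ij,k}T_k(x_i)$, padded to dimension $D\ge n(d+1)$. Its circuit returns the all-zero outcome with probability $q_j=S_j^2/(D\|\bm m_j\|^2)$~\cite{Wakaura}. If this outcome has frequency $\hat q_j$ in $N_s$ shots, the estimate is
\begin{equation}
\hat S_j=\sgn(S_j)\,\|\bm m_j\|\sqrt{D\hat q_j}.
\label{eq:merged}
\end{equation}
We grant this estimator the exact sign at no cost. The output node, with sum $S_o=y-\beta$ and vector $\bm m_o$, is treated in the same way using the estimated activations.

\section{Results}
\label{sec:results}

\subsection{Optimality with ideal gates}

Let $d_*$ be the largest odd integer not exceeding $d$, so that $d_*\ge d/2$.

\begin{theorem}
\label{thm:lower}
Let $0<\epsilon\le\min(B/6,Y/3)$.

(a) There is a network satisfying Eq.~\eqref{eq:class} for which every rotation protocol with precision $\epsilon$ on all inputs with $|y|\le Y$ obeys
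\begin{equation}
G\sqrt N\ge\frac{nn'd^2AB}{18\,\epsilon}.
\label{eq:lower}
\end{equation}

(b) Suppose that a network takes every value in $[-Y,Y]$. A protocol that achieves precision $\epsilon$ on those inputs by repeating one circuit with a one-bit outcome needs $N\ge Y^2/(200\epsilon^2)$ shots, whatever the length of the circuit.
\end{theorem}

\begin{proof}
We use the hybrid argument~\cite{BBBV} in the form familiar from phase metrology~\cite{GLM}. For two distributions let $F=\sum_o\sqrt{p(o)p'(o)}$. Their total variation distance is at most $\sqrt{1-F^2}\le\sqrt{2(1-F)}$. A protocol with precision $\epsilon$ distinguishes, with probability $2/3$, two inputs whose outputs differ by at least $3\epsilon$. The distributions of its full records then have total variation distance at least $1/3$, so
\begin{equation}
1-F\ge1/18.
\label{eq:F}
\end{equation}

(a) Take $\varphi_{ij}=AT_d$, $\beta=0$ and $\chi_j=\pm BT_{d_*}$, with the sign chosen so that $\chi_j(\sin\gamma)=B\sin(d_*\gamma)$. On the input with all $\theta_i=\pi/(2d)-t$, where $0\le t\le\pi/(2d)$,
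\[
y(t)=n'B\sin\bigl(d_*\gd(nA\sin(dt))\bigr).
\]
Thus $y(0)=0$. To obtain $y(t)=3\epsilon$, set
\begin{align*}
\gamma&=\frac1{d_*}\arcsin\frac{3\epsilon}{n'B}\le\frac{\pi\epsilon}{n'Bd_*}\le\frac\pi6,\\
S&=\gd^{-1}(\gamma)=\int_0^\gamma\sec\tau\,d\tau\le\frac{2\gamma}{\sqrt3}<1,\\
t&=\frac1d\arcsin\frac S{nA}\le\frac{\pi S}{2nAd}\le\frac{12\,\epsilon}{nn'd^2AB}.
\end{align*}

The oracles for these two inputs differ by at most $t/2$ in norm. Fix the earlier outcomes and purify the next shot. Its two final states differ by at most $Gt/2$, so their overlap has modulus at least $1-G^2t^2/8$. The value of $F$ for the measurement outcomes is at least this overlap. Conditioning successively on the $N$ shots gives $F\ge1-NG^2t^2/8$ for the full record. Equation~\eqref{eq:F} now yields $G\sqrt N\ge2/(3t)$, which implies Eq.~\eqref{eq:lower}.

(b) Let $J=\lfloor2Y/(3\epsilon)\rfloor\ge Y/(3\epsilon)$, and choose $J+1$ inputs whose outputs lie in $[-Y,Y]$ and are spaced by $3\epsilon$. Write their probabilities of outcome $0$ as $\cos^2\vartheta$, with $\vartheta\in[0,\pi/2]$. Two of the angles differ by at most $\pi/(2J)$. For that pair, $F\ge\cos^N(\pi/(2J))\ge1-N\pi^2/(8J^2)$. Equation~\eqref{eq:F} gives $N\ge4J^2/(9\pi^2)\ge Y^2/(200\epsilon^2)$.
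\end{proof}

The per-node and adaptive strategies attain Eq.~\eqref{eq:lower} up to logarithmic factors. So does the whole-network circuit when $Y=O(B)$. That circuit has the minimum number of qubits and of executions. Its shot count is optimal up to a constant for such a circuit, and its length is optimal up to logarithms for that shot count.

\subsection{Shot noise conditions}

\begin{proposition}
\label{prop:merged}
Let $n'=n$, and suppose that $S_o$ and all $S_j$ are nonzero. Put $g_j=\chi_j\circ\tanh$. As $N_s\to\infty$, the error $\sqrt{N_s}(\hat y-y)$ of merged amplitude encoding converges in distribution to a centered normal variable of variance
\begin{equation}
\sigma_{\rm mer}^2=\frac14\Bigl[D\|\bm m_o\|^2-S_o^2+\sum_{j=1}^n g_j'(S_j)^2\bigl(D\|\bm m_j\|^2-S_j^2\bigr)\Bigr].
\label{eq:V}
\end{equation}
For every even $n$ there are a network with $A=B=1$ and an input with $|y|\le1$ for which $\sigma_{\rm mer}^2>n^3d^3/16$.
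\end{proposition}

\begin{proof}
The frequencies $\hat q_j$ are independent, with variances $q_j(1-q_j)/N_s$. The delta method applied to Eq.~\eqref{eq:merged} gives $\sqrt{N_s}(\hat S_j-S_j)$ the limiting variance
\[
\frac{D\|\bm m_j\|^2}{4q_j}\,q_j(1-q_j)=\frac{D\|\bm m_j\|^2-S_j^2}4.
\]
These errors enter the output with coefficients $g_j'(S_j)$. Conditionally on the estimated activations, the same calculation applies to the output node. Those activations converge to the true ones, so the limiting output-node error is independent of the hidden-node errors. Adding the variances gives Eq.~\eqref{eq:V}.

For the example take $\varphi_{ij}=(-1)^iT_d$, $\chi_j=T_{d_*}$, $\beta=0$ and $\bm x=(1-\tau,1,\dots,1)$. For small $\tau>0$, all $S_j$ and $S_o$ are nonzero. As $\tau\to0$ they tend to zero, while $\|\bm m_j\|^2\to n$ and $|g_j'(S_j)|\to d_*$. The output-node term is nonnegative by the Cauchy--Schwarz inequality. The hidden nodes contribute $n^2Dd_*^2/4>n^3d^3/16$ in the limit.
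\end{proof}

Equation~\eqref{eq:V} quantifies the noise amplification that Ref.~\cite{Wakaura} proposed as the cause of its training deficit. On the same example, phase-merged encoding has variance at most $4$ per shot. The improvement carries over to the quantities used in training.

\begin{proposition}
\label{prop:train}
Consider a sample with target $y^*$, where $|y|,|y^*|\le Y$. Compile each circuit with bias at most $\xi$ times its range, $0<\xi\le1$, and take $N_s\ge2$ shots per circuit.

(a) One circuit gives an estimate of the loss $(y-y^*)^2$ with bias at most $5\xi Y^2$ and variance at most $176Y^4/N_s$.

(b) Let $E=\max(1,dB)$. A total of $1+n'+(n+n')d$ one-qubit circuits gives an estimate of the full gradient of this loss. Each coordinate has bias at most $8\xi YE$ and variance at most $432Y^2E^2/N_s$.
\end{proposition}

\begin{proof}
(a) Let the outcomes $z_a=\pm2Y$ have mean $\mu$ and variance $\sigma^2\le4Y^2$. The statistic
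\[
\frac1{N_s(N_s-1)}\sum_{a\ne b}(z_a-y^*)(z_b-y^*)
\]
has mean $(\mu-y^*)^2$. Expanding in the centered variables $z_a-\mu$ gives its variance as
\[
\frac{4\sigma^2(\mu-y^*)^2}{N_s}+\frac{2\sigma^4}{N_s(N_s-1)}.
\]
Both bounds follow from $|\mu-y|\le\xi Y$, $|\mu-y^*|\le3Y$ and $|y-y^*|\le2Y$.

(b) Put $\psi_j(h)=(1-h^2)\chi_j'(h)$. This polynomial has degree at most $d+1$, and $\|\psi_j\|_\infty\le dB$ by Bernstein's inequality. The gradient is $2(y-y^*)\nabla y$, where
\[
\frac{\partial y}{\partial c_{ij,k}}=\psi_j(h_j)T_k(x_i),\qquad
\frac{\partial y}{\partial b_{j,k}}=T_k(h_j),\qquad
\frac{\partial y}{\partial\beta}=1.
\]
Use Theorem~\ref{thm:main} for $y$, for each $\psi_j(h_j)$ with range $dB$, and for each $T_k(h_j)$, $k\ge1$, with range $1$. The value $T_k(x_i)=\cos k\theta_i$ is exactly $\langle Z\rangle$ for $k$ data gates placed between two Hadamard gates. Estimate each coordinate by the corresponding product of independent sample means.

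The expectation factorizes, so the bias is at most $2(\xi Y\cdot2E+2Y\cdot\xi E)=8\xi YE$. There are at most three factors, and their single-shot values are bounded by $3Y$, $2E$ and $1$. The Efron--Stein inequality bounds the variance by $4\cdot3\,(3Y\cdot2E)^2/N_s=432Y^2E^2/N_s$.
\end{proof}

In particular, consider the SPSA optimizer used in Ref.~\cite{Wakaura}, with perturbations $\pm c$ and $N_{\rm tr}$ training samples. Suppose that the range bound holds at both perturbed points. Given the perturbation direction, part (a) shows that each coordinate of the SPSA gradient differs from its noiseless value by a bias of at most $5\xi Y^2/c$ and a noise of variance at most $88Y^4/(c^2N_sN_{\rm tr})$. Neither bound contains $n$ or $d$.

\subsection{Shot noise + depolarizing noise}

The channel $\varrho\mapsto(1-p)\varrho+pI/2$ commutes with every one-qubit unitary. If it acts $k$ times, then $\langle Z\rangle$ is multiplied by exactly $\zeta=(1-p)^k$. Dividing by a known $\zeta$ restores Eq.~\eqref{eq:readout}, and the variance per shot is at most $4Y^2/\zeta^2$.

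Noise applied once to the prepared state, as in Ref.~\cite{Wakaura}, therefore costs a constant factor. Noise after every gate has $k=2G+1$, and the overhead stays bounded only if $p=O(1/G)$.

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with data re-uploading}

Reference~\cite{Wakaura} presents merged CCQKAN and single-qubit re-uploading as complementary, one being more accurate and the other narrower. Theorem~\ref{thm:main} shows that every such network is itself a re-uploading circuit, to any desired accuracy and with the same trainable parameters. Adding univariate phases and nesting QSP circuits are known ideas~\cite{Minimal,Modular}. Our contribution is the near-optimal length, which rests on Lemma~\ref{lem:compress} and Proposition~\ref{prop:sat}, together with the matching lower bound.

The compressor has its own antecedents. Sampling the Fourier modes of a step function is used in energy estimation~\cite{LinTong}, and replacing a Fourier integral by a few random terms is the Maurey--Barron method~\cite{Barron}. Sampling alone needs polynomially many terms in the inverse error. We need only constant accuracy from it, because the periodic correction and the saturation supply the rest. Dong and Lin~\cite{DongLin} obtain a logarithmic dependence on spectral range through a succession of nonunitary filters. Our compressor is a unitary on one qubit, which is why it can serve as the signal for the next layer.

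\subsection{Scaling considerations}

The construction extends to a network $[n_0,\dots,n_{k-1},1]$ of fixed depth $k$, with $\tanh$ at every hidden node. Suppose that the last edges are bounded by $B$ and all others by $A$. For $t\ge1$, a gate $R(\omega S)$ in layer $t+1$ is a product of $n_t$ gates $R(\omega\varphi(\tanh S'))$. Proposition~\ref{prop:sat} reduces it to $\tO(n_tdA)$ gates of the same kind in layer $t$. Inserting this step into the proof of Theorem~\ref{thm:main}, and sharing the error equally among the stages, gives length
\[
\tO\bigl(n_0\cdots n_{k-1}\,d^kA^{k-1}(1+B/Y)\bigr).
\]
The circuit still uses one qubit and one execution, with variance at most $4Y^2$.

The compressor also applies outside KANs. For an odd number $n$ of bits $x_i\in\{0,1\}$ and $\delta\le1/2$, take
\[
S=\ln(4/\delta)\Bigl(2\sum_ix_i-n\Bigr),\qquad \chi(h)=\frac\pi2(1+h).
\]
Each $R(\omega S)$ consists of $n$ bit-controlled rotations and one fixed rotation. Moreover, $\chi(\tanh S)$ is within $\pi\delta^2/16$ of $\pi\,\mathrm{MAJ}(\bm x)$. Placed between Hadamard gates, the circuit of Proposition~\ref{prop:sat} computes majority on one qubit with $O(n\log^6(n/\delta))$ gates and error probability at most $\delta$. The exact construction of Ref.~\cite{Maslov} uses $O(n^2)$ gates.

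\subsection{Limitations}

First, the constants and logarithmic powers are large and have not been optimized. Omitting the compressor, as described at the start of Sec.~\ref{sec:compress}, gives length $O(n^2n'd^2A^2(1+B/Y)\ell^3)$, which is the better bound for narrow networks. At the small widths simulated in Ref.~\cite{Wakaura}, the savings in qubits and executions and the variance bound all hold, but our circuits are much longer than the merged ones. We report no simulations or hardware tests.

Second, the encoding has a small bias even with infinitely many shots, whereas the merged identity is exact in that limit. It also has an extra factor of $d$ in the gates per forward pass. Theorem~\ref{thm:lower} shows that rotation protocols cannot avoid this factor at our shot count.

Third, the lower bounds concern the worst case, and particular networks may be cheaper. Proposition~\ref{prop:train} controls the noise supplied to an optimizer. It does not bound the final loss of nonconvex training.

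Fourth, a one-qubit circuit with known angles is easy to simulate classically. The results concern the resources of quantum implementations and imply no speedup over classical evaluation.

\section{Conclusion}

The trade-off between qubits and circuit executions in CCQKAN can be removed entirely. Phase-merged encoding evaluates the network with one circuit on one qubit and measures the sign directly. For bounded outputs its shot noise does not grow with the width or the degree. Range compression keeps the circuit length nearly linear in the number of edges, and no rotation protocol achieves a better worst-case trade-off between length and shots by more than logarithmic factors. Reducing those factors, and testing the construction under gate-level noise, are the natural next steps.

\end{document}
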